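# The critical length of three-dimensional anisotropic bootstrap percolation: all remaining cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $r$-neighbour bootstrap percolation on $[L]^3$ with axial neighbourhoods of ranges $a\le b\le c$, in the singly exponential regime $c<r\le b+c$. Blanquicett determined the order of the logarithm of the critical length when $c\ge a+b$. We determine it in every remaining case, including the logarithmic factors. Two of the upper bounds that he believed to be tight are not, and one half of his conjecture for $r>a+c$ is false. We prove the other half.

## 1. Introduction

Fix integers $1\le a\le b\le c$, and write $(a_1,a_2,a_3)=(a,b,c)$. The neighbourhood of $v\in\mathbb Z^3$ is
$$\mathcal N(v)=\{v\pm je_i:\ 1\le i\le 3,\ 1\le j\le a_i\}.$$
Let $A\subset\mathbb Z^3$ contain each site independently with probability $p$. In the process on $[L]^3$, the sites of $A\cap[L]^3$ are initially infected, and a site becomes infected for ever once it has $r$ infected neighbours. Let $\pi(L)$ be the probability that all of $[L]^3$ becomes infected, and let
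$$L_c=\min\{L:\pi(L)\ge 1/2\}.$$
The model is critical when $c<r\le a+b+c$. Put
$$s=r-c,\qquad m=r-a-b,\qquad \ell=\log(1/p).$$
For an integer $\sigma\ge1$, let $t_\sigma$ be the integer $t\ge 0$ with $t(t+3)<2\sigma\le(t+1)(t+4)$, and let
$$\alpha_\sigma=\frac{t_\sigma+1}{t_\sigma+2}\Big(\sigma-\frac{t_\sigma}{2}\Big).$$
These are the sequences introduced in [6]. The first values of $\alpha_\sigma$ are $\frac12,1,\frac53,\frac73,3$.

### Previous results

For $b+c<r\le a+b+c$, the order of $\log\log L_c$ was found by van Enter and Fey [10] and Blanquicett [5]. For $c<r\le b+c$, the order of $\log L_c$ was known in the following cases.

* $a=b=c=1$, by Aizenman and Lebowitz [1].
* $s=1$, and also $s=2\le a$ with $c\ne a+b-1$, by Blanquicett [4].
* $c\ge a+b$, by Blanquicett [6, Theorem 1.1]. The order is $p^{-s}$ if $c=a+b$, and $p^{-s}\ell^2$ if $c>a+b$.

For the other cases with $c<a+b$, the paper [6] gives upper bounds when $s\le a$ (Proposition 1.2) and a conjecture when $s>a$ (Conjecture 1.3). To my knowledge, no matching bounds were known in any of these cases. The general universality theorem of Balister, Bollobás, Morris and Smith [2] does not identify the power of $p$.

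### The new result

**Theorem 1.** *Let $c<a+b$ and $c<r\le b+c$. Put*
$$\sigma=\min(s,a),\qquad n=s-\sigma,\qquad t=t_\sigma,\qquad \alpha=\alpha_\sigma,\qquad \beta=n+\alpha .$$
*As $p\to0$, $\log L_c$ is within constant factors of the following quantity.*

| Case | Order of $\log L_c$ |
|---|---|
| $a=b=c$ | $p^{-\beta}$ |
| $a<b=c$, $s\le a$ | $p^{-\beta}\ell^{1/(t+2)}$ |
| $a<b=c$, $s>a$ | $p^{-\beta}$ |
| $b<c$, $m<\beta$, $s\le a$ | $p^{-\beta}\ell^{(t+3)/(t+2)}$ |
| $b<c$, $m<\beta$, $s>a$ | $p^{-\beta}\ell^{(t+4)/(t+2)}$ |
| $b<c$, $m\ge\beta$ | $p^{-m}\ell^{2}$ |

Together with [6, Theorem 1.1], this gives the order of $\log L_c$ for **all** $a\le b\le c$ and all $c<r\le b+c$. It settles the earlier predictions as follows.

1. Two bounds of [6, Proposition 1.2] are not tight. For $a<b=c$ and $3\le s\le a$, the power of $\ell$ is $1/(t+2)$ rather than $(t+1)/(t+2)$. For $s\le a$ and $0<m<\alpha$, it is $(t+3)/(t+2)$ rather than $2$. The other three bounds are tight.
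2. Conjecture 1.3 of [6] is true for $b=c$. For $b<c<a+b$ it predicts $p^{-m}$, and this is always false. For example, $(a,b,c,r)=(3,4,5,9)$ gives $p^{-8/3}\ell^{5/3}$ rather than $p^{-2}$.
3. For $a\ge2$, $c=a+b-1$ and $r=c+2$, the order is $p^{-1}\ell^2$, as conjectured in [5].

### Methods and credit

The upper bound uses the line patterns of [6] and the planar growth mechanisms of [1, 11]. The planar nucleation problem behind $\alpha_\sigma$ is studied in [7]. The lower bounds use the intermediate-scale argument of [1], slabs with infected exterior as in Cerf and Cirillo [9], and planar estimates in the style of [8, 11]. Section 5 combines a projection, as in the beams process of [4], with blocking at corners, an idea from polluted bootstrap percolation [12].

The main new ingredients are a bounded-size certificate for crossing a slab (Lemma 7), and a bound on the number of places where such certificates can be used (Section 7.2).

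We use two standard inequalities for product measures. *Harris's inequality* [13] says that increasing events are positively correlated, as are decreasing events. The *BK inequality* [3] says that the probability that several increasing events occur with disjoint sets of witnessing sites is at most the product of their probabilities. No result about bootstrap percolation is assumed.

## 2. Notation

We assume the hypotheses of Theorem 1 throughout, so that $1\le s\le b$, $m<s$ and $r\ge2s$. Distances are in the sup norm, and $B=2c$.

Constants may depend on $a,b,c,r$. In the lower bounds, $\delta>0$ is a sufficiently small constant. Constants in $O(\cdot)$ do not depend on $\delta$, while those in $\Omega(\cdot)$ may. We always take $p$ sufficiently small.

The definition of $t$ is equivalent to $\sigma-t-1\le\alpha<\sigma-t$, and it implies $\alpha>t(t+1)/2$. Also $(t+2)\alpha$ is an integer. Hence
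$$t<\alpha,\qquad \tfrac12\le\alpha\le\beta\le s-\tfrac12,\qquad s-t-1\le\beta\le s-t-\tfrac1{t+2}.\tag{1}$$
Define
$$\mu(x,y)=x\prod_{j=0}^{t}\big(yp^{s-j}\big)=(xp^{\alpha})(yp^{\beta})^{t+1}.$$
Let $\theta=1$ if $b=c$, and $\theta=\ell$ if $b<c$. Let
$$d=\begin{cases}1& \text{if } s\le a<c,\\ 2&\text{if } s>a\text{ and }b<c,\\ 0&\text{otherwise,}\end{cases}\qquad \tau=p^{-n}\ell^{d},\qquad \Phi=\theta\,p^{-\beta}\ell^{d/(t+2)}.$$
Then $\tau\ge\theta$, and
$$\mu(\Phi/\tau,\Phi/\theta)=\theta.\tag{2}$$
Informally, $\tau$ and $\theta$ are the costs of a unit of growth in directions $e_1$ and $e_2$, and $\mu(x,y)$ is the expected number of nuclei on an $x\times y$ face.

If $b=c$, then $m\le n<\beta$. In all cases $\Phi\le p^{-\beta}\ell^2$. So Theorem 1 is equivalent to
$$\log L_c=\Theta(\Psi),\qquad\text{where }\ \Psi=\Phi+p^{-m}\ell^2 .\tag{3}$$

## 3. The upper bound

A *$j$-run* in an axis-parallel segment is a set of $j$ consecutive sites of the segment that lie in $A$. Every segment contains a $0$-run. For $y\ge j\ge1$, a segment of length $y$ contains a $j$-run with probability at least $1-e^{-yp^j/(2j)}$. We repeatedly use the following fact.

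> Suppose a segment parallel to $e_i$ contains a $j$-run, where $j\le a_i$, and each of its sites has at least $r-j$ infected neighbours off its line. Then the whole segment becomes infected.

Let $m_+=\max(m,0)$, and put
$$K=\lceil p^{-2r}\rceil,\qquad y_0=\lceil C_1p^{-n}\ell\rceil,\qquad z_0=\lceil C_1p^{-m_+}\ell\rceil .$$
Let $E_0$ be the event that, inside $[K]^3$, every $e_2$-segment of length $y_0$ contains an $n$-run and every $e_3$-segment of length $z_0$ contains an $m_+$-run. Fix the constant $C_1$ so large that $\mathbb P(E_0)\ge1/2$. Note that $y_0=z_0$ if $b=c$, and that $y_0\ell=o(\Phi)$.

Write $R(x,y,z)=[x]\times[y]\times[z]$, where $B\le x,y,z\le K$. A *step in direction $i$* increases the $i$th side by one. It has *cost at most $\xi$* if there is an increasing event in $[K]^3$, of probability at least $e^{-\xi}$, which together with $E_0$ makes the old box infect the new layer. By Harris's inequality, costs add. Define
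$$g(u)=-\log(1-e^{-u}),\qquad \lambda(x,y)=x\prod_{j=n+1}^{s}\min(1,yp^j).$$
By (1), $\lambda(x,y)=\mu(x,y)$ whenever $p^{-\beta}\le y\le p^{-(s-t)}$.

**Lemma 2.** *There is a constant $\kappa>0$ such that the steps from $R(x,y,z)$ satisfy the following.*

**(a)** *If $y\ge y_0$, a step in direction 3 costs at most $g(\kappa\lambda(x,y))$. The symmetric statement holds in direction 2 if $b=c$, and in all directions if $a=c$.*

**(b)** *If $z\ge z_0$, a step in direction 2 costs $O(\ell)$.*

**(c)** *If $y\ge y_0$ and $z\ge z_0$, a step in direction 1 costs at most $cy_0\ell$.*

**(d)** *Suppose $a<c$, $y\ge y_0$ and $z\ge z_0$. If $b=c$, suppose also that $y=z$. Then a step in direction 1 costs $O(\tau)$.*

*Proof.* In a step in direction $i$, each new site has $a_i$ neighbours in the old box.

(a) The layer consists of $x$ segments parallel to $e_2$. Form $\lfloor x/\sigma\rfloor$ disjoint groups of $\sigma$ consecutive segments. Call a group good if its segments contain, in order, runs of lengths $s,s-1,\dots,n+1$. Some group is good with probability at least $1-e^{-\kappa\lambda(x,y)}$.

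Since $s\le b$ and $\sigma\le a$, the segments of a good group fill in order. The others then fill outwards from the group. Indeed, each contains an $n$-run, and its sites have $c+\sigma=r-n$ infected neighbours off its line.

(b) Split the layer into segments parallel to $e_3$. Require each of the first $c$ to begin with a $c$-run, at cost $c^2\ell$. These fill because $b+c\ge r$. The rest fill in order because $a+b\ge r-m_+$.

(c) Require $\{x+1\}\times[y_0]\times[c]\subset A$. Since $a+c\ge r-n$, this rectangle grows in direction $e_3$ to $\{x+1\}\times[y_0]\times[z]$. Since $a+b\ge r-m_+$, it then grows in direction $e_2$ to the whole layer.

(d) If $s\le a$, then $a+c\ge r$, and the proof of (b) applies in direction 1. If $s>a$ and $b<c$, use (c).

If $s>a$ and $b=c$, require the corner square $[c]^2$ of the layer to lie in $A$. For each $c\le j<y$, require an $n$-run in each of the two segments that extend $[j]^2$ to $[j+1]^2$. This fills the layer because $a+c=r-n$. The cost is at most $c^2\ell+2\sum_{j\ge1}g(jp^n/(2n))=O(p^{-n})$. ∎

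**Lemma 3.** *With probability at least $e^{-O(\Psi)}$, the process on $[K]^3$ infects $R(B,B,K)$.*

*Proof.* **Suppose $b<c$.** Require $R(B,B,z_0)\subset A$, at cost $O(p^{-m_+}\ell^2)=O(\Psi)$. Increase the second side to $y=\lceil\Phi/\ell\rceil\ge y_0$. Then increase the first side to $x=\lceil C_2\Phi/\tau\rceil$, where $C_2$ is a large constant. By Lemma 2(b) and (d), this costs $O(\Phi)$.

By (2), $\lambda(x,y)=\mu(x,y)\ge C_2\ell$. So increasing the third side to $K$ costs at most $Kg(\kappa C_2\ell)=o(1)$.

**Suppose $b=c$.** If $a<c$, put $x_k=B+\lceil\min(k,\Phi)/\tau\rceil$. Require $R(B,B,y_0)\subset A$ and grow to $R(B,y_0,y_0)$, at total cost $O(y_0\ell)=o(\Phi)$. For $k=y_0,\dots,K-1$, increase the first side to $x_k$, and then take one step in each of directions 3 and 2. The steps in direction 1 cost $O(\Phi)$ in total.

If $a=c$, put $x_k=k$. Require $[y_0]^3\subset A$, at cost $O(\ell^4)$, and take one step in each direction for each $k$.

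In either case, the steps not yet accounted for cost at most $3\sum_{k<K} g(\kappa\lambda(x_k,k))$. By (2), $\lambda(\Phi/\tau,\Phi)=1$. Writing $u=k/\Phi$, we therefore have
$$\lambda(x_k,k)\ge\begin{cases}u^{\sigma+1}&\text{if }k\le\Phi,\\ u&\text{if }\Phi\le k\le p^{-s},\\ \Phi/\tau\ge p^{-1/3}&\text{if }k\ge p^{-s}.\end{cases}$$
Since $g$ is decreasing, the sum is at most
$$\Phi\int_0^\infty g\big(\kappa\min(u,u^{\sigma+1})\big)\,du+o(1)=O(\Phi).\qquad∎$$

**Proof of the upper bound in (3).** Let $L=\lceil e^{C_3\Psi}\rceil$, with $C_3$ a large constant. Each of the following holds with probability $1-o(1)$.

1. Some translate of $R(B,B,K)$ becomes infected. This follows by applying Lemma 3 in $\lfloor L/K\rfloor^3$ disjoint cubes.
2. Every axis-parallel segment of length $K$ in $[L]^3$ contains a $c$-run. This holds because $Kp^c\ge p^{-r}\gg\Psi$.
3. Every plane $\{x\}\times[L]^2$ contains a $K\times K$ square that fills once the $a$ adjacent planes on one side are infected. Indeed, the construction in Lemma 2(c), including the part of $E_0$ that it uses, depends only on $A$ inside the square. It succeeds with probability at least $\frac12p^{cy_0}\ge e^{-\Psi}$, and each plane contains $\lfloor L/K\rfloor^2$ disjoint squares.

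By item 2 and $b+c\ge r$, an infected $1\times B\times K$ box spreads through its plane, first along $e_2$ and then along $e_3$. So item 1 gives $B$ consecutive infected planes. By item 3, the other planes fill one after another. Thus $\pi(L)\to1$. ∎

## 4. Clusters

Call a set *connected* if it is connected when sites at distance at most $B$ are joined. Components are understood in the same sense. For a finite set $\Gamma$, let $\operatorname{ext}_i(\Gamma)$ be the number of sites along the $i$th side of its bounding box.

An *$i$-slab* is a set $\{v:v_i\in I\}$, where $I$ is an integer interval with $|I|\ge B$. It is *thin* if $|I|=B$. A set *spans* the slab if $I$ is contained in the $i$th side of its bounding box. A site of an $i$-slab has at most $a_i$ neighbours outside the slab.

**Definition.** Let $T\subset\mathbb Z^3$. A *$T$-cluster* is a finite, nonempty, connected set $\Gamma\subset T$, with a linear order, such that each $v\in\Gamma$ has at least $r$ neighbours in
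$$A\cup(\mathbb Z^3\setminus T)\cup\{u\in\Gamma:u<v\}.$$
A *cluster* is a $\mathbb Z^3$-cluster. Subsets always carry the inherited order.

The event that a given ordered set is a $T$-cluster is increasing and depends only on $A\cap T$.

**Lemma 4.** *Let $\Gamma$ be a $T$-cluster.*

**(a)** *Each component of an initial segment of $\Gamma$ is a $T$-cluster. Each component of $\Gamma\cap T'$ is a $(T\cap T')$-cluster.*

**(b)** *Suppose $\Gamma$ spans a $j$-slab $M$. Then $\Gamma$ meets $M$. If $M$ has at least $2B$ layers, some component of $\Gamma\cap M$ meets both its first $B$ layers and its last $B$ layers.*

**(c)** *Let $v$ be the first site of $\Gamma$ in a $j$-slab $M$. If $M\subset T$, then $v$ has at least $r-a_j\ge s$ neighbours in $A\cap M$. If $T$ is an $i$-slab with $i\ne j$, then $v$ has at least $r-a_i-a_j$ neighbours in $A\cap T\cap M$.*

**(d)** *Let $\phi$ be the maximum of some functions $\omega_i\operatorname{ext}_i$ with $\omega_i>0$, and possibly also of the number of parts met in a fixed partition of $\mathbb Z^3$. If $\phi(\Gamma)\ge x\ge 2B\max(1,\max_i\omega_i)$, then $\Gamma$ contains a $T$-cluster $\Gamma'$ with*
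$$x\le\phi(\Gamma')\le C_0x,\qquad\text{where } C_0=(2B+1)^3 .$$

*Proof.* Part (a) holds because neighbouring sites of a set lie in the same component.

For (b), follow a path in $\Gamma$ from a site with minimal $j$th coordinate to one with maximal $j$th coordinate. The path cannot jump over $B$ consecutive layers. Stop at its first visit to the last $B$ layers of $M$, and keep the part since its last visit to the first $B$ layers.

In (c), no earlier site of $\Gamma$ lies in $T\cap M$. So it suffices to subtract from $r$ the number of neighbours of $v$ outside $T\cap M$.

For (d), add the sites of $\Gamma$ in order, and let $\Gamma'$ be the first component with $\phi\ge x$. It consists of the new site and fewer than $C_0$ old components. Each of these is within distance $B$ of the new site and has $\phi<x$. So $\omega_i\operatorname{ext}_i(\Gamma')\le2x+2B\omega_i\le3x$, and $\Gamma'$ meets at most $C_0x$ parts. ∎

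Since $L_c$ is defined as a minimum, a lower bound must also exclude small cubes. The next lemma does this.

**Lemma 5.** *Let $\Lambda=p^{-\xi+o(1)}$ with $0<\xi\le s-\frac12$, and let $L_0=\lceil p^{-\xi-1/10}\rceil$. Suppose that, for every $L$,*
$$\mathbb P\big([L]^3\text{ contains a cluster with }\operatorname{ext}_3\ge L_0/2\big)\le L^3e^{-\Omega(\Lambda)}.$$
*Then $\log L_c=\Omega(\Lambda)$.*

*Proof.* First let $L\ge L_0$. If $[L]^3$ fills, then every component of $[L]^3\setminus A$, ordered by infection time, is a cluster. One of these has $\operatorname{ext}_3\ge L_0/2$, unless all $L_0^2$ columns of $[L_0]^3$ parallel to $e_3$ contain a $B$-run. That exception has probability at most $(L_0p^B)^{L_0^2}\le2^{-L_0^2}$. Hence
$$\pi(L)\le L^3e^{-\Omega(\Lambda)}\qquad\text{for } L\ge L_0.\tag{4}$$
It remains to show that $\pi(L)<1/2$ for all $L<L_0$.

Let $L\le p^{-s/2}/\ell$. If $[L]^3$ fills, then either the layer $[L]^2\times\{1\}$ lies in $A$, or its first newly infected site has $s$ neighbours in $A$. So $\pi(L)\le p+O(L^2p^s)=o(1)$.

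Finally let $p^{-s/2}/\ell<L<L_0$, and put $j=\lceil L_0/L\rceil$. Divide $[jL]^3$ into cubes of side $L$, indexed by $(u,v,w)\in[j]^3$. Since $b+c\ge r$, a cube fills if it has an infected adjacent cube along $e_2$ and another along $e_3$. By induction on $|v-w|$, the $j^2$ cubes with $v=w$ therefore infect all the others. By (4),
$$\pi(L)^{j^2}\le\pi(jL)\le e^{-\Omega(\Lambda)}.$$
Since $j^2\le4L_0^2p^s\ell^2=o(\Lambda)$, we get $\pi(L)=o(1)$. ∎

## 5. The lower bound $p^{-m}\ell^2$

**Proposition 6.** *If $m\ge1$, then $\log L_c=\Omega(p^{-m}\ell^2)$.*

*Proof.* Put $N=\delta p^{-m}\ell$. Tile $\mathbb Z^2$ by square *cells* of side $S=\lceil p^{-1/5}\rceil$. For a cluster $\Gamma$, let $\mathcal H$ be the set of cells met by its projection to the first two coordinates. Let $I$ be the third side of its bounding box.

We apply Lemma 5 with $\xi=m\le s-1$. By Lemma 4(d), it suffices to consider clusters in $[L]^3$ with
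$$N\le\max(|\mathcal H|,|I|)\le C_0N .$$
The set $\mathcal H$ is connected when cells sharing a side or a corner are joined. So there are at most $L^3e^{O(N)}$ possible pairs $(\mathcal H,I)$. It is enough to show that each fixed pair arises with probability at most $p^{\Omega(N)}$.

**Case $|I|\ge N$.** The cluster spans $\lfloor N/B\rfloor$ fixed disjoint thin 3-slabs. By Lemma 4(c), each such slab $M$ contains a site over $\mathcal H$ with $s$ neighbours in $A\cap M$. These events are independent. Since $m\le s-1$, each has probability $O(NS^2p^s)\le p^{1/2}$.

**Case $|\mathcal H|\ge N$.** Call a site a *$j$-seed* if it has at least $j$ neighbours in $A$. This has probability $O(p^j)$.

Fix a cell $Z$. For integers $1\le u\le S/(8c)$, let $Z_u$ be the square obtained by enlarging $Z$ by $4cu$ on every side. Let $G_u$ be the union of the four $c\times c$ corner squares of $Z_u$. Call $Z$ *blocked* if, for some $u$,

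* $G_u\times I$ contains no $m$-seed, and
* $Z_u\times I$ contains no $(m+1)$-seed.

A cluster $\Gamma\subset\mathbb Z^2\times I$ has no site over a blocked cell. Otherwise, let $v$ be its first site in $Z_u\times\mathbb Z$. If $v$ lies over $G_u$, it has at most $a+b$ neighbours outside $Z_u\times\mathbb Z$, so it is an $m$-seed. If not, it has at most $b$ such neighbours, so it has at least $r-b\ge m+1$ neighbours in $A$. Both alternatives are excluded.

By Harris's inequality, $G_u\times I$ contains no $m$-seed with probability at least $e^{-O(Np^m)}\ge p^{1/10}$, provided $\delta$ is small. These events are independent for different $u$, because the sets $G_u$ are at distance more than $2c$ from each other. Hence
$$\mathbb P(Z\text{ is not blocked})\le\exp\big(-p^{1/10}\lfloor S/(8c)\rfloor\big)+O(S^2Np^{m+1})\le p^{1/2}.$$
This event depends only on the sites over the $3\times3$ block of cells centred at $Z$. At least $|\mathcal H|/9$ cells of $\mathcal H$ have pairwise disjoint blocks. So the probability that no cell of $\mathcal H$ is blocked is at most $p^{N/18}$. ∎

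## 6. Crossing a slab

Fix the constants
$$\eta=\frac1{30(t+2)},\qquad J=6s+2,\qquad D=B(t+1)J,\qquad W=C_0D .$$
A slab is *thick* if it has $2W$ layers. Its *middle* is the thin slab formed by its central $B$ layers.

Let $T$ be a thick $i$-slab, and let $i'<i''$ be the other two coordinates. For $u,v\in T$, define
$$\chi(u,v)=\#\{j\in\{i',i''\}:|u_j-v_j|\le W\}.$$
Distinct sites $u,v$ are *linked* if $\chi(u,v)\ge1$. Let $\operatorname{Cr}(u)$, the *cross* of $u$, be the union of the three axis-parallel lines through $u$.

Given a $T$-cluster, go through its sites in order. Call a site a *centre* if it lies in the cross of no earlier centre. Thus every site lies in the cross of a centre that is no later than itself.

Call the $T$-cluster *rich* if it meets the middle of $T$, or if the link graph on its centres has a component with more than $t$ vertices. For finite $X,Y\subset\mathbb Z$, let $\mathcal R(T,X,Y)$ be the event that there is a rich $T$-cluster all of whose sites satisfy $v_{i'}\in X$ and $v_{i''}\in Y$. This event depends only on $A\cap T$. The sets $X$ and $Y$ need not be intervals.

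**Lemma 7.** *Let $q=s$ if $a_i=c$, and $q=s+1$ if $a_i<c$. Suppose that $|X|\le h\le k$, $|Y|\le k$ and $p^{-t}\le k\le p^{-(s-t)}$. Then*
$$\mathbb P\big(\mathcal R(T,X,Y)\text{ fails}\big)\ge\exp\Big(-O\big(p^{q-s}\mu(h,k)+hkp^{2s}\big)\Big).$$

*Proof.* **Step 1: the centres use disjoint parts of $A$.** We claim that
$$|\mathcal N(v)\cap\operatorname{Cr}(u)|\le\chi(u,v)\qquad\text{if }v\notin\operatorname{Cr}(u).\tag{5}$$
Suppose the intersection is nonempty. Then $u$ and $v$ differ in exactly two coordinates. Each point of the intersection is obtained from $v$ by changing one of these two coordinates to that of $u$, so there are at most two such points. If there is one, then $u$ and $v$ agree in one coordinate and are within $c$ in another, so $\chi\ge1$. If there are two, then $u$ and $v$ are within distance $c$, so $\chi=2$. This proves (5).

For a centre $v$ of a $T$-cluster, let $F(v)$ be the set of sites of $A\cap T\cap\mathcal N(v)$ that lie in the cross of no earlier centre. These sets are pairwise disjoint, because $\mathcal N(u)\subset\operatorname{Cr}(u)$.

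The site $v$ has at least $r-a_i\ge q$ neighbours that lie in $A\cap T$ or precede it in the $T$-cluster. All preceding sites lie in crosses of earlier centres. So (5) gives
$$|F(v)|\ge q-\sum_{\text{centres }u<v}\chi(u,v).\tag{6}$$
If $\mathcal N(v)\subset T$, then (6) holds with $r\ge2s$ in place of $q$.

**Step 2: a certificate of bounded size.** For a finite set $V\subset T$, put
$$f(V)=q|V|-\sum_{\{u,v\}\subset V,\ u\ne v}\chi(u,v).$$
We consider sets $V\subset T$ lying over $X\times Y$ whose link graph is connected, of the following two types.

* *Type I:* $t+1\le|V|\le4t+1$, and all vertices except possibly one have link degree at most $t$. Put $f^*(V)=f(V)$.
* *Type II:* $1\le|V|\le t$. Put $f^*(V)=f(V)+2s-q$.

Let $E_V$ be the event that at least $\max(1,f^*(V))$ sites of $A\cap T$ lie within distance $2W$ of $V$. We claim that $\mathcal R(T,X,Y)$ implies some $E_V$.

Take a rich $T$-cluster $\Gamma$ over $X\times Y$. Let $V$ be any component of the link graph on an initial segment of its centres. By (6), the sets $F(v)$ with $v\in V$ contain at least $f(V)$ sites in total, and the first of them is nonempty.

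Suppose the link graph on all centres has a component with more than $t$ vertices. Add the centres in order. Let $V$ be the first such component to appear, and let $v^*$ be the centre just added. The sites linked to $v^*$ are covered by four cliques, according to which coordinate is close to that of $v^*$ and on which side it lies. So $v^*$ joins at most four old components, each of size at most $t$. Hence $V$ has type I, and $E_V$ holds.

Otherwise, all components have type II, and $\Gamma$ meets the middle $M$ of $T$. If some centre $v$ has $\mathcal N(v)\subset T$, the strengthened form of (6) gives $E_V$ for its component $V$.

If there is no such centre, all centres lie in the first $c$ or last $c$ layers of $T$. In particular, all the sets $F(u)$ miss $M$. The first site of $\Gamma$ in $M$ lies in the cross of a centre $u$, necessarily on the line parallel to $e_i$. By Lemma 4(c), this site has $s\ge2s-q$ neighbours in $A\cap M$. They are within distance $2W$ of $u$, so $E_V$ holds for the component $V$ of $u$. This proves the claim.

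**Step 3: counting certificates.** List a set $V$ of either type as $v_0,v_1,\dots$, so that each $v_j$ with $j\ge1$ is linked to a previous vertex. Start with the vertex of degree greater than $t$, if there is one. Then $v_j$ is linked to at most $d_j=\min(j,t)$ previous vertices. We sum
$$p^{f(V)}=\prod_j p^{\,q-\sum_{j'<j}\chi(v_{j'},v_j)}$$
over such lists, one vertex at a time.

There are $O(hk)$ choices of $v_0$, each with factor $p^q$. Now let $j\ge1$. There are $O(k)$ choices of $v_j$ having $\chi\le1$ with all previous vertices, each with factor at most $p^{q-d_j}$. There are $O(1)$ other choices, each with factor at most $p^{q-2d_j}$. This last quantity is at most $kp^{q-d_j}$, because $k\ge p^{-t}$. So $v_j$ contributes $O(kp^{q-d_j})$. Moreover $kp^{q-d_j}\le kp^{s-t}\le1$. It follows that
$$\sum_{\text{type I}}p^{f^*(V)}=O\Big(h\prod_{j=0}^t kp^{q-j}\Big)=O\big(p^{q-s}\mu(h,k)\big),\qquad \sum_{\text{type II}}p^{f^*(V)}=O(hkp^{2s}).$$
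Each $E_V$ is increasing, and $\mathbb P(E_V)=O(p^{\max(1,f^*(V))})\le1/2$. By Harris's inequality, no $E_V$ occurs with probability at least $\exp(-2\sum_V\mathbb P(E_V))$. ∎

**Corollary 8.** *Let $T$ be a thick $i$-slab, and let $\delta$ be small.*

**(a)** *If $a_i<c$, $|X|\le p^{-\alpha-3\eta}$ and $|Y|\le p^{-\beta-3\eta}$, then $\mathcal R(T,X,Y)$ has probability at most $p^{1/2}$.*

**(b)** *If $a_i=c$, $|X|\le2W\delta\Phi/\tau$ and $|Y|\le2W\delta\Phi/\theta$, then $\mathcal R(T,X,Y)$ fails with probability at least $1/2$ when $b=c$, and at least $p^{\eta}$ when $b<c$.*

*Proof.* Take $h$ and $k$ to be the stated bounds on $|X|$ and $|Y|$. By (1) and $\tau\ge\theta$, Lemma 7 applies, and $hkp^{2s}\le p^{1-6\eta}\le p^{9/10}$. In (a), $p\,\mu(h,k)=p^{9/10}$. In (b), $\mu(h,k)=(2W\delta)^{t+2}\theta$ by (2). ∎

## 7. The lower bound $\Phi$

Define $\phi=\max_i\omega_i\operatorname{ext}_i$, where
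$$\omega_1=\begin{cases}\tau&\text{if }s\le a,\\1&\text{if }s>a,\end{cases}\qquad\omega_2=\theta,\qquad\omega_3=\begin{cases}1&\text{if }b=c,\\p^{2\eta}&\text{if }b<c.\end{cases}$$

**Proposition 9.** *Let $\delta$ be small, and let $R$ be a box with $\delta\Phi\le\phi(R)\le C_0\delta\Phi$. The probability that $R$ is the bounding box of a cluster is at most $e^{-\Omega(\Phi)}$, uniformly in $R$.*

**Proof of Theorem 1, given Proposition 9.** A cluster with $\operatorname{ext}_3\ge\frac12p^{-\beta-1/10}$ has $\phi\ge\delta\Phi$, because $2\eta<1/10$. By Lemma 4(d), it contains a cluster whose bounding box is as in Proposition 9. There are at most $L^3p^{-O(1)}$ such boxes in $[L]^3$. So Lemma 5, with $\xi=\beta$, gives $\log L_c=\Omega(\Phi)$.

If $m\le0$, then $\Psi=O(\Phi)$. If $m\ge1$, we also have Proposition 6. In both cases $\log L_c=\Omega(\Psi)$, and Section 3 completes the proof of (3). ∎

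It remains to prove Proposition 9. All sides of $R$ have length at most $p^{-\beta-3\eta}\le p^{-s}$. Fix $i$ with $\omega_i\operatorname{ext}_i(R)\ge\delta\Phi$. Fix also a family $\mathcal T$ of
$$N=\Big\lceil\frac{\delta\Phi}{4W\omega_i}\Big\rceil$$
disjoint thick $i$-slabs spanned by $R$.

### 7.1 The case $s\le a$

Here $\alpha=\beta$. Let $X$ and $Y$ be the sides of $R$ in the coordinates $i'$ and $i''$. Suppose $R$ is the bounding box of a cluster. By Lemma 4(a) and (b), every $T\in\mathcal T$ contains a $T$-cluster in $R$ that meets its middle. So the $N$ independent events $\mathcal R(T,X,Y)$ all occur.

If $a_i<c$, then $\omega_i=\ell$, and Corollary 8(a) bounds the probability of this by $p^{N/2}$.

If $a_i=c$, then $\omega_{i'}=\tau$ and $\omega_{i''}=\theta$, so Corollary 8(b) applies. It gives the bound $2^{-N}$ when $b=c$, and $\exp(-p^\eta N)$ when $b<c$.

Each of these bounds is at most $e^{-\Omega(\Phi)}$.

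### 7.2 The case $s>a$

Here $n=r-a-c\ge1$. The first side of $R$ may now be much too long for Corollary 8. We show that it can be replaced by a set of only $O(\delta\Phi/\tau)$ coordinates.

A *wall* is one of the overlapping thick 1-slabs
$$U_j=\{v:jW<v_1\le(j+2)W\},\qquad j\in\mathbb Z.$$
Walls whose indices have the same parity are disjoint. Every set with $\operatorname{ext}_1\le W$ lies in a wall. If $i=1$, we choose $\mathcal T$ to consist of walls.

Put $\omega_1'=1$, $\omega'_2=\theta$ and $\omega'_3=\sqrt{\omega_3}$, and let
$$\psi=\max(\omega_2'\operatorname{ext}_2,\ \omega_3'\operatorname{ext}_3).$$
A *piece* of a cluster $\Gamma$ is a component of $\Gamma\cap U$ for some wall $U$. Pieces from different walls are counted separately. A piece is a $U$-cluster, by Lemma 4(a). Call it *small* if $\psi<\ell^2$, *large* if $\psi\ge\delta\tau$, and *medium* otherwise. Define
$$\Sigma(\Gamma)=\sum_{\text{medium or large pieces }\Pi}\min\big(\psi(\Pi),\delta\tau\big).$$

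**Lemma 10.** *With probability at least $1-e^{-\Omega(\Phi)}$, every cluster $\Gamma\subset R$ has $\Sigma(\Gamma)<\delta^2\Phi$.*

*Proof.* Let $U$ be a wall, and let $Q\subset U\cap R$ be a box with $\ell^2\le\psi(Q)\le C_0\delta\tau$. Let $\mathcal E(U,Q)$ be the increasing event that $Q$ is the bounding box of a $U$-cluster. We first show that
$$\mathbb P(\mathcal E(U,Q))\le e^{-\psi(Q)/(4B)}.\tag{7}$$
Choose $j\in\{2,3\}$ with $\psi(Q)=\omega_j'\operatorname{ext}_j(Q)$. Then $Q$ spans at least $\psi(Q)/(2B\omega'_j)$ disjoint thin $j$-slabs $M$. On $\mathcal E(U,Q)$, Lemma 4(c) gives a site in each $Q\cap M$ with $r-a-a_j$ neighbours in $A\cap M$. These events are independent, and we bound their probabilities as follows.

* If $b=c$, then $|Q\cap M|=O(\delta p^{-n})$ and $r-a-a_j=n$. The probability is $O(\delta)\le1/2$.
* If $b<c$ and $j=2$, then $|Q\cap M|=O(p^{-n-\eta}\ell^2)$ and $r-a-b\ge n+1$. The probability is at most $p^{1/2}$.
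* If $b<c$ and $j=3$, then $|Q\cap M|=O(\delta p^{-n}\ell)$ and $r-a-c=n$. By Harris's inequality, the probability is at most $1-e^{-O(\delta\ell)}\le1-p^\eta$.

In each case the probability is at most $e^{-\omega'_j/2}$, which proves (7).

Now suppose $\Sigma(\Gamma)\ge\delta^2\Phi$. Keep the medium and large pieces in the walls of one parity, chosen so that they contribute at least half of the sum. By Lemma 4(d), replace each large piece by a $U$-cluster inside it with $\delta\tau\le\psi\le C_0\delta\tau$.

Each resulting $U$-cluster is witnessed by the neighbours of its sites in $A\cap U$. These witness sets are disjoint, because the walls are disjoint and distinct pieces in one wall are at distance more than $2c$. So some events $\mathcal E(U,Q)$, with $\psi(Q)$ summing to at least $\delta^2\Phi/2$, occur disjointly. By (7) and the BK inequality, this has probability at most
$$e^{-\delta^2\Phi/(16B)}\sum_{k\ge1}\Big(\sum_{(U,Q)}e^{-\psi(Q)/(8B)}\Big)^k .$$
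There are at most $p^{-O(1)}$ pairs $(U,Q)$, and each has $\psi(Q)\ge\ell^2$. The inner sum is therefore $o(1)$. ∎

Call $T\in\mathcal T$ *crowded* if some site of $R$ has at least $J$ sites of $A\cap T$ within distance $p^{-2\eta}$. These events are independent, and
$$\mathbb P(T\text{ is crowded})\le p^{-3s}\big(27p^{1-6\eta}\big)^J\le p.\tag{8}$$

**Lemma 11.** *Let $\Gamma$ be a cluster with bounding box $R$, and suppose $T\in\mathcal T$ is not crowded.*

**(a)** *If $i=1$, the wall $T$ has a medium or large piece.*

**(b)** *If $i\in\{2,3\}$, then either $T$ meets a medium piece, or some large piece contains a rich $T$-cluster.*

*Proof.* By Lemma 4(a) and (b), some component of $\Gamma\cap T$ is a $T$-cluster with $\operatorname{ext}_i\ge D$. By Lemma 4(d), it contains a $T$-cluster $\Delta$ with
$$D\le\max\big(\operatorname{ext}_1(\Delta),\operatorname{ext}_i(\Delta)\big)\le W .$$
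The set $\Delta$ is connected and lies in a wall, which we take to be $T$ if $i=1$. So $\Delta$ lies in a piece $\Pi$ of that wall.

Choose $j\in\{1,i\}$ with $\operatorname{ext}_j(\Delta)\ge D$. Then $\Delta$ spans $(t+1)J$ disjoint thin $j$-slabs. In each such slab $M$, *mark* the first site of $\Delta$. By Lemma 4(c) and $r-a-c\ge1$, the marked site has a neighbour in $A\cap T\cap M$. These neighbours are distinct for distinct slabs. Since $T$ is not crowded,
$$\text{no set of diameter at most }\tfrac12p^{-2\eta}\text{ contains }J\text{ marked sites.}\tag{9}$$
A small piece has diameter at most $\ell^2p^{-\eta}$. So $\Pi$ is not small, which proves (a).

For (b), it remains to show that $\Delta$ is rich. Since $i'=1$ and $\operatorname{ext}_1(\Delta)\le W$, any two centres of $\Delta$ are linked. So it suffices to show that $\Delta$ has more than $t$ centres.

Suppose it has at most $t$. Then $t\ge1$, and at least $(t+1)J-t\ge tJ$ of the thin slabs contain no centre. The marked site in such a slab lies on the line parallel to $e_j$ through some centre. Hence one of these at most $t$ lines contains $J$ marked sites. They are within distance $W$ of each other, contradicting (9). ∎

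**Completion of the proof of Proposition 9.** Put
$$H=\frac{N\omega_i}{4\omega_i'}\ \ge\ \frac{\delta\Phi}{16W\omega'_i}.$$
Thus $H=p^\eta N/4$ if $b<c$ and $i=3$, and $H=N/4$ otherwise. By (8), the probability that at least $H/2$ slabs of $\mathcal T$ are crowded is at most
$$(2eNp/H)^{H/2}\le p^{H/4}\le e^{-\Omega(\Phi)},$$
where we used $\omega_i'\le\ell$. By this and Lemma 10, it suffices to bound the probability of the following event:

> Fewer than $H/2$ slabs of $\mathcal T$ are crowded, and there is a cluster $\Gamma$ with bounding box $R$ and $\Sigma(\Gamma)<\delta^2\Phi$.

If $i=1$, this event is impossible. Indeed, Lemma 11(a) would give $\Sigma(\Gamma)\ge\ell^2N/2>\delta^2\Phi$.

Let $i\in\{2,3\}$, and suppose the event occurs. A medium piece $\Pi$ meets at most $\operatorname{ext}_i(\Pi)\le\psi(\Pi)/\omega'_i$ slabs of $\mathcal T$. So the medium pieces together meet at most $\delta^2\Phi/\omega_i'\le H/2$ slabs, provided $\delta\le1/(32W)$.

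There are at most $\delta\Phi/\tau$ large pieces. Let $X$ be the set of first coordinates of their walls, so that
$$|X|\le2W\delta\Phi/\tau\le p^{-\alpha-3\eta}.$$
Let $Y$ be the side of $R$ in coordinate $i''$. By Lemma 11(b),
$$\mathcal R(T,X,Y)\text{ fails for fewer than }H\text{ slabs }T\in\mathcal T.\tag{10}$$

The set $X$ is random, but it is determined by a choice of at most $\delta\Phi/\tau$ walls meeting $R$. Since $\tau\ge1/p$, it has at most $e^{O(\ell\Phi/\tau)}=e^{o(\Phi)}$ possible values. Fix one of them. The events in (10) are then independent, and there are two cases.

* If $a_i=c$, Corollary 8(b) shows that the expected number of failures is at least $2H$. By Chernoff's bound, (10) has probability at most $e^{-H/4}$. Here $\omega_i'\le1$, so $H=\Omega(\Phi)$.
* If $a_i<c$, then $i=2$, $\omega_i=\ell$ and $H=N/4$. By Corollary 8(a), (10) has probability at most $2^Np^{3N/8}\le e^{-\Omega(\Phi)}$.

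A union bound over the $e^{o(\Phi)}$ values of $X$ proves Proposition 9, and with it Theorem 1. ∎
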